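\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage[english]{babel}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newcommand{\ka}{\kappa}
\newcommand{\vp}{\varphi}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\begin{center}
{\bf ROTATION NUMBERS AND TWISTLESS TORI

IN THE KOVALEVSKAYA AND GORYACHEV--CHAPLYGIN

PROBLEMS AT ZERO AREA CONSTANT}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent UDC 517.938:531.38

\bigskip

A heavy rigid body with a fixed point obeys the Euler--Poisson equations
\begin{equation}\label{EP}
\dot\nu=\nu\times\omega,\quad {\bf A}\dot\omega+\omega\times{\bf A}\omega={\bf e}\times\nu .
\end{equation}
Here $\omega$ is the angular velocity, $\nu$ the vertical unit vector, $\bf A$ the inertia tensor, and $\bf e$ the position of the center of mass. On the zero level $M_0=\{|\nu|=1,\ {\bf A}\omega\cdot\nu=0\}$ of the area integral, (\ref{EP}) is a Hamiltonian system with two degrees of freedom and energy $H=\frac12{\bf A}\omega\cdot\omega-{\bf e}\cdot\nu$. In the cases of Kovalevskaya and Goryachev--Chaplygin it has a second integral $K$.

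For both cases Kharlamov \cite{Kh83}, \cite{Kh88} found the bifurcation set $\Sigma_0$ of $H\times K$, the number of tori in the manifolds $\{H=h,\ K=k\}$, and their bifurcations. His program also calls for a description of the flow on these manifolds. On a Liouville torus the trajectories are determined by the rotation number, so one has to know how this number varies with $k$ at fixed $h$. A torus at which its derivative vanishes is called \emph{twistless}. These are the tori where the isoenergetic non-degeneracy condition fails. The corresponding extrema enter the orbital invariants of Bolsinov and Fomenko \cite{BF}.

The Liouville foliations of both problems are completely classified \cite{BF}, \cite{BRF}, but less has been proved about the rotation numbers. In the Goryachev--Chaplygin case Orel \cite{Or} expressed them by hyperelliptic integrals and noted that their study meets serious analytic difficulties. Orel and Takahashi \cite{OT} then completed the orbital classification by computer. In the Kovalevskaya case the actions were computed numerically in \cite{DJR} and written as Abelian integrals in \cite{DRV}. General results on hyperbolic singularities \cite{Zu} give non-degeneracy almost everywhere, but do not locate the exceptional tori. An analysis covering all tori was carried out by Horozov \cite{Ho} for the spherical pendulum, where the integrals are elliptic.

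In this article we find all twistless tori over the complement of $\Sigma_0$ in both problems, and the sign of the twist on all the other tori. In each problem the twistless tori lie over exactly two analytic arcs. These arcs issue from the image of the upper equilibrium and occupy a bounded interval of energies. For the Goryachev--Chaplygin case this replaces the computer study of monotonicity in \cite{OT} by a proof. For the Kovalevskaya case we know of no earlier determination of these tori. Non-zero area constants are not treated.

We use the classical separation of variables in the following form (see \cite{Kh88}, \cite{Koz}, \cite{Or}). For $(h,k)\notin\Sigma_0$ the separated variables satisfy
\begin{equation}\label{sep}
(s_1-s_2)^2\dot s_i^{\,2}=C\,\Phi(s_i),\quad i=1,2,
\end{equation}
where $C>0$ is a constant and $\Phi$ is a polynomial of degree five or six. They range over two different intervals on which $\Phi\geqslant0$. A Liouville torus finitely covers the product of the corresponding ovals of the curve $y^2=\Phi(s)$, and the closed form $ds_1/y_1+ds_2/y_2$ vanishes along its trajectories. The rotation number is therefore the ratio of the integrals of $ds/\sqrt\Phi$ over the two intervals, up to an invertible fractional-linear substitution with constant integer coefficients. Such substitutions preserve critical points and their non-degeneracy. If there are three intervals, Cauchy's theorem in the upper half-plane shows that the integral over the middle one is the sum of the other two. The choice of intervals is then immaterial.

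Zeros are counted below by the rule of signs for the Laplace and Cauchy kernels \cite{Ka}. The idea of counting zeros of Abelian integrals from their complex boundary values is due to Petrov \cite{Pe}.

\bigskip

1. For the Kovalevskaya top we take the normalization of \cite{Kh83}:
$$
H=\omega_1^2+\omega_2^2+\tfrac12\omega_3^2-\nu_1,\quad
K=(\omega_1^2-\omega_2^2+\nu_1)^2+(2\omega_1\omega_2+\nu_2)^2 .
$$
With $z=s-h$, the polynomial in (\ref{sep}) is $\Phi=(z+h)(k-z^2)(z^2+1-k)$. The admissible values outside $\Sigma_0$ fill four regions:
$$
\begin{array}{ll}
{\rm I}:\ |h|<1,\ h^2<k<1; & {\rm II}:\ h>0,\ 0<k<\min(1,h^2);\\[1mm]
{\rm III}:\ h>0,\ \max(1,h^2)<k<1+h^2;\quad & {\rm IV}:\ h>1,\ 1<k<h^2 .
\end{array}
$$
Let $T_0$ be the integral of $dz/\sqrt\Phi$ over the unbounded interval on which $\Phi\geqslant 0$. For $k<1$ there is one bounded interval. We write the integral over it as $T_0+T_1$ and put $\rho=T_0/T_1$. For $k>1$ we denote by $T_1$ the integral over the rightmost interval and put $\rho=T_1/T_0$.

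\begin{theorem}
The equation
\begin{equation}\label{h1}
\int_h^\infty\Bigl(\frac1{z^2}+\frac1{z^2+1}-\frac12-\frac3{8h^2}\Bigr)\frac{dz}{z\sqrt{(z-h)(z^2+1)}}=0
\end{equation}
has exactly one positive root $h_1$, and $1<h_1<2$. Moreover:

{\rm a)} $\rho_k<0$ in regions {\rm I} and {\rm IV}.

{\rm b)} The reflection $k\mapsto1+h^2-k$ interchanges regions {\rm II} and {\rm III} and preserves $\rho$ on them.

{\rm c)} In region {\rm II}, $\rho_k>0$ for $h\leqslant1$ and $\rho_k<0$ for $h\geqslant h_1$. For $1<h<h_1$ the function $\rho(h,\cdot)$ has exactly one critical point $k_1(h)$, a non-degenerate maximum. The function $k_1$ is analytic, and it tends to $1$ as $h\to1$ and to $0$ as $h\to h_1$.
\end{theorem}

Thus the twistless tori are those over the arcs $k=k_1(h)$ and $k=1+h^2-k_1(h)$, $1<h<h_1$. The symmetry in b) is an instance of Richelot's isogeny, whose role in the Kovalevskaya problem is known \cite{LM}. We obtain it directly.

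For the proof put
$$
\psi_\pm(u)=u^{-1/2}(\sqrt u\pm h)^{-1/2},\qquad
\Lambda(y)=\int_0^\infty\frac{\psi_-(y+u)\,du}{\sqrt{u(u+1)}}\quad(y>h^2).
$$
The substitution $u=z^2$ gives
\begin{equation}\label{per}
\begin{array}{ll}
T_0=\frac12\Lambda(k)&\mbox{in I and III},\\[2mm]
\displaystyle T_0=\frac12\int_{h^2}^\infty\frac{\psi_-(u)\,du}{\sqrt{(u-k)(u-k+1)}}&\mbox{in II and IV},\\[4mm]
\displaystyle T_1=\frac12\int_{k-1}^k\frac{\psi_+(u)\,du}{\sqrt{(k-u)(u-k+1)}}\quad&\mbox{in III and IV}.
\end{array}
\end{equation}
For $k<1$, cut the upper half-plane along $z=iy$, $y\geqslant\sqrt{1-k}$. Let $\sqrt\Phi$ be the product of the principal roots of the three factors of $\Phi$. On the real axis it is positive on the bounded interval, negative on the unbounded one, and imaginary elsewhere. Moving the real axis onto the cut, and using $\re(h+iy)^{-1/2}=y\,\psi_-(h^2+y^2)/\sqrt2$, we get
\begin{equation}\label{per2}
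T_1=2\int_{\sqrt{1-k}}^\infty\frac{\re(h+iy)^{-1/2}\,dy}{\sqrt{(y^2+k)(y^2+k-1)}}=\frac{\Lambda(1+h^2-k)}{\sqrt2}\quad\mbox{in I and II}.
\end{equation}
The functions $\psi_\pm$ and $\Lambda$ have negative derivatives. Hence $\partial_kT_0<0<\partial_kT_1$ in I, and $\partial_kT_1<0<\partial_kT_0$ in IV. This proves a).

In regions II and III we pass to Laplace transforms. Let $I_\mu$, $K_\mu$ be the modified Bessel functions, and let $L=\frac12(I_{1/4}+I_{-1/4})$. For $a,b>0$ and $t>|a-b|$ define
$$
f_1(p)=I_0(ap)K_{1/4}(bp),\qquad f_2(p)=K_0(ap)L(bp),
$$
$$
U=\int_0^\infty e^{-tp}f_1\,dp,\qquad V=\int_0^\infty e^{-tp}f_2\,dp,\qquad R(t,a,b)=U/V .
$$

\begin{lemma}\label{L1}
In regions {\rm II} and {\rm III} we have $\rho=R/\sqrt2$, where $a=\frac12$, $b=\frac12h^2$, and $t=|k-a-b|$ ranges over $(|a-b|,a+b)$.
\end{lemma}

\begin{proof}
We use the standard formulas \cite{GR}
$$
\int_0^\infty e^{-bp\cosh\theta}I_\mu(bp)\,dp=\frac{e^{-\mu\theta}}{b\sinh\theta},\qquad
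K_\mu(x)=\int_0^\infty e^{-x\cosh\theta}\cosh\mu\theta\,d\theta,
$$
together with $K_{1/4}=\pi(I_{-1/4}-I_{1/4})/\sqrt2$ and $\pi I_0(x)=\int_0^\pi e^{x\cos\theta}d\theta$. If $u=b(1+\cosh\theta)$, then
$$
\psi_-=\sqrt{2h}\,\frac{\cosh(\theta/4)}{b\sinh\theta},\qquad \psi_+=\sqrt{2h}\,\frac{\sinh(\theta/4)}{b\sinh\theta}.
$$
Consequently
$$
\psi_-(u)=\sqrt{2h}\int_0^\infty e^{-(u-b)p}L(bp)\,dp,\qquad
\psi_+(u)=\frac{\sqrt h}{\pi}\int_0^\infty e^{-(u-b)p}K_{1/4}(bp)\,dp .
$$
The second formula extends to all $u>0$ by analyticity. Inserting these in $\Lambda$ and in the last line of (\ref{per}) gives $\Lambda(y)=\sqrt{2h}\,V(y-a-b)$ and, in III, $T_1=\frac12\sqrt h\,U(k-a-b)$. Further,
$$
\frac1{\sqrt{(u-k)(u-k+1)}}=\int_0^\infty e^{-(u-k+a)p}I_0(ap)\,dp,
$$
$$
\int_{h^2}^\infty e^{-up}\psi_-(u)\,du=\sqrt{2h}\,e^{-bp}K_{1/4}(bp).
$$
So $T_0=\frac12\sqrt{2h}\,U(a+b-k)$ in II. The lemma now follows from (\ref{per}) and (\ref{per2}).
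\end{proof}

This proves b). From now on $a$ and $b$ are independent variables. Note that $R$ is homogeneous of degree zero in $(t,a,b)$.

\begin{lemma}\label{L2}
If $a<b$, every critical point of $R$ on $t>b-a$ is a non-degenerate maximum. If $a=b$, then $R_t<0$ for all $t>0$.
\end{lemma}

\begin{proof}
Let $a\leqslant b$, and let a prime denote $p\,d/dp$. The pairs $I_0(ap),K_0(ap)$ and $L(bp),K_{1/4}(bp)$ are positive solutions, with unit Wronskian, of $u''=Q_1u$ and $u''=Q_2u$ respectively. Here $Q_1=a^2p^2<Q_2=b^2p^2+\frac1{16}$. Put $y_1^2=I_0(ap)K_0(ap)$ and $y_2^2=L(bp)K_{1/4}(bp)$. Then
$$
\bigl(\log(f_1/f_2)\bigr)'=y_1^{-2}-y_2^{-2},\qquad y_j''=Q_jy_j-\tfrac14y_j^{-3}
$$
(the latter is Ermakov's equation). So $d=y_2-y_1$ satisfies $d''>0$ wherever $d\geqslant0$. Since $d\to0$ as $p\to\infty$, we must have $d'<0$ wherever $d\geqslant0$. Hence, for some $p_0\in[0,\infty]$, the ratio $f_1/f_2$ increases on $(0,p_0)$ and decreases on $(p_0,\infty)$.

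Let $m=f_1-rf_2$ and $F=U-rV=\int e^{-tp}m\,dp$. At a critical point of $R$ with value $r$ we have $F=F_t=0$. This forces $m$ to change sign at least twice. Its signs are therefore $-,+,-$, with changes at some $p_1<p_2$, and
$$
VR_{tt}=F_{tt}=\int_0^\infty e^{-tp}(p-p_1)(p-p_2)\,m\,dp<0 .
$$

Now let $a=b=1$. Formula 6.576.5 of \cite{GR} and Gauss's summation give, for $0<\lambda<1+\mu-|\eta|$,
$$
\int_0^\infty p^{-\lambda}I_\mu(p)K_\eta(p)\,dp=\frac{\Gamma(\lambda)}{2^{1+\lambda}}\prod_\pm
\frac{\Gamma\bigl(\frac12(1+\mu\pm\eta-\lambda)\bigr)}{\Gamma\bigl(\frac12(1+\mu\pm\eta+\lambda)\bigr)} .
$$
As $\lambda\to0$, the product equals $1-\lambda\sum_\pm(\Gamma'/\Gamma)\bigl(\frac12(1+\mu\pm\eta)\bigr)+O(\lambda^2)$. The sum for $(\mu,\eta)=(0,\frac14)$ is the mean of the sums for $(\pm\frac14,0)$. Since $f_1-f_2=O(p^{-2})$ at infinity, we obtain
\begin{equation}\label{zero}
\int_0^\infty(f_1-f_2)\,dp=0 .
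\end{equation}
Also $f_1/f_2\to1$ at infinity. So for $r\leqslant1$ the function $m$ changes sign at most once, from $-$ to $+$; call this point $p_1$. For $r=1$, (\ref{zero}) yields $U-V=\int(e^{-tp}-e^{-tp_1})m\,dp<0$. Thus $R<1$ for all $t>0$. Taking $r=R(t)$, we find $VR_t=F_t=-\int e^{-tp}(p-p_1)m\,dp<0$.
\end{proof}

The next lemma carries this information to $a>b$. Regard $a,b,t$ as the sides of a triangle: $t^2=a^2+b^2-2ab\cos\gamma$, $0<\gamma\leqslant\pi$.

\begin{lemma}\label{L3}
Let $a$ vary with $b$ and $\gamma$ fixed. Then $\tau=R_t/R$ has a negative derivative at each of its zeros.
\end{lemma}

\begin{proof}
By Bessel's equation and homogeneity, both $T=U$ and $T=V$ satisfy
$$
T_{aa}+\frac{T_a}a=T_{tt}=T_{bb}+\frac{T_b}b-\frac{T}{16b^2},\qquad tT_t+aT_a+bT_b=-T .
$$
Apply $t\partial_t+a\partial_a-b\partial_b$ to the last equation and eliminate $T_{aa}$ and $T_{bb}$. The result is
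\begin{equation}\label{pde}
(t^2+a^2-b^2)T_{tt}+2atT_{at}=-2tT_t-aT_a+bT_b+T/16 .
\end{equation}
For a derivative $\partial$ write $\delta\,\partial T=\partial U/U-\partial V/V$. Suppose $\tau=\delta T_t=0$, and let $\sigma=U_t/U=V_t/V$. The number $\alpha=a\,\delta T_a$ is positive, because $I_0$ increases and $K_0$ decreases. By homogeneity $b\,\delta T_b=-\alpha$. Also $\tau_t=\delta T_{tt}$ and $\tau_a=\delta T_{at}-\sigma\,\delta T_a$. Along our curve $dt/da=(t^2+a^2-b^2)/(2at)$, so (\ref{pde}) gives
$$
2at\,\frac{d\tau}{da}=2at\,\tau_a+(t^2+a^2-b^2)\tau_t=-2\alpha(1+t\sigma).
$$
It remains to show that $1+t\sigma>0$. Integration by parts gives $U+tU_t=-\int e^{-tp}p\,df_1$, and likewise for $V$. So it suffices that one of $f_1,f_2$ be decreasing. The functions $e^xK_\mu(x)$ and $e^{-x}I_0(x)$ decrease. So does $e^{-x}L(x)$, by Schl\"afli's formula \cite{GR}
$$
\pi L(x)=\int_0^\pi e^{x\cos\theta}\cos\frac\theta4\,d\theta+\frac1{\sqrt2}\int_0^\infty e^{-x\cosh\theta}\sinh\frac\theta4\,d\theta .
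$$
Hence $f_1$ decreases if $a\leqslant b$, and $f_2$ decreases if $a\geqslant b$.
\end{proof}

We can now prove c). Recall that $t=a+b-k$ in II. Each curve of Lemma~\ref{L3} meets $a=b$, where $\tau<0$ by Lemma~\ref{L2}. Therefore $\tau<0$ whenever $a\geqslant b$ and $a-b<t\leqslant a+b$. This settles $h\leqslant1$.

Let $h>1$. As $t\downarrow b-a$, the integral $V$ diverges and $U$ stays finite, so $R\to0$. By Lemma~\ref{L2}, $R$ increases up to its only possible critical point and decreases afterwards. This point lies in $(b-a,a+b)$ exactly when the value $\tau_0(h)$ of $\tau$ at $t=a+b$ is negative. By Lemma~\ref{L3} with $\gamma=\pi$ and homogeneity, $\tau_0$ has a positive derivative at each of its zeros. We also know that $\tau_0(1)<0$.

The value $t=a+b$ corresponds to $k=0$. In II we have
$$
T_0=\int_h^\infty\frac{dz}{\sqrt{(z-h)(z^2-k)(z^2+1-k)}},
$$
$$
T_0+T_1=\int_{-\pi/2}^{\pi/2}\frac{d\theta}{\sqrt{(h+\sqrt k\sin\theta)(1-k\cos^2\theta)}} .
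$$
At $k=0$ the logarithmic $k$-derivative of $T_0+T_1$ is $\frac14+\frac3{16h^2}$. Comparing it with that of $T_0$, we see that the left side of (\ref{h1}) has the sign of $-\tau_0(h)$. For $h=2$ its integrand is negative. So $\tau_0$ has exactly one zero $h_1$, and $1<h_1<2$.

The analyticity of $k_1$ and its limit at $h_1$ follow from the implicit function theorem, since the maximum is non-degenerate. Finally, for any fixed $t>0$ we have $\tau<0$ when $h$ is close to $1$. So the critical value of $t$ tends to $0$ as $h\to1$, that is, $k_1\to1$. Theorem 1 is proved.

\bigskip

2. For the Goryachev--Chaplygin top the integrals on $M_0$ are
$$
H=2(\omega_1^2+\omega_2^2)+\tfrac12\omega_3^2-\nu_1,\quad K=\omega_3(\omega_1^2+\omega_2^2)+\omega_1\nu_3 .
$$
The map $\omega\mapsto-\omega$ reverses time and the sign of $K$, so we may assume $k>0$. Put
$$
\ka=2k,\qquad c=c(\ka)=\tfrac32\ka^{2/3},\qquad E_\pm=h\pm1 .
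$$
The separated variables are the roots of $s^2-\omega_3s-4(\omega_1^2+\omega_2^2)$, and they have opposite signs. The polynomial in (\ref{sep}) is $\Phi=s^2-(\frac12s^3-hs-\ka)^2$. The admissible values outside $\Sigma_0$ fill two regions:
$$
{\rm I}:\ E_-<c<E_+;\qquad {\rm II}:\ c<E_- .
$$
They correspond to one torus and to two tori respectively \cite{Kh83}. Let $T_1$ be the integral of $ds/\sqrt\Phi$ over the positive interval, let $T_2$ be the integral over the leftmost interval, and put $\rho=T_2/T_1$.

\begin{theorem}
There is a number $h_2$, $1<h_2<2$, with the following properties.

{\rm a)} $\rho_k>0$ in region {\rm II}.

{\rm b)} In region {\rm I}, $\rho_k>0$ for $h\leqslant1$ and $\rho_k<0$ for $h\geqslant h_2$. For $1<h<h_2$ the function $\rho(h,\cdot)$ has exactly one critical point $k_2(h)$, a non-degenerate minimum. The function $k_2$ is analytic, $k_2\to0$ as $h\to1$, and $(h,k_2(h))$ tends to the boundary $c=h+1$ as $h\to h_2$.
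\end{theorem}

Thus the twistless tori are those over the arcs $k=\pm k_2(h)$, $1<h<h_2$. The number $h_2$ is determined by the equation $\Theta\bigl(\frac{h-1}{h+1}\bigr)=0$, with $\Theta$ given in (\ref{Theta}) below.

For the proof we take $E=\frac12s^2-\ka/s$ as the variable of integration. Then $\Phi=s^2(E_+-E)(E-E_-)$, and $s(E,\ka)$ is a root of the cubic
\begin{equation}\label{cub}
\tfrac12s^3-Es=\ka .
\end{equation}
Each root satisfies $s_\ka=(\frac32s^2-E)^{-1}$ and $s_E=s\,s_\ka$. Hence, with
$$
w=|(E_+-E)(E-E_-)|^{-1/2},
$$
we have $|ds|/\sqrt\Phi=w\,|s_\ka\,dE|$.

In region II, $T_1$ and $T_2$ are the integrals of $w\,s_\ka$ over $[E_-,E_+]$ for the largest and the smallest root of (\ref{cub}). Both roots have $s_\ka>0$. Since $s_{\ka\ka}=-3s\,s_\ka^3$, we get $\partial_\ka T_1<0<\partial_\ka T_2$. This proves a).

Let $x(E,\ka)$ be the positive root of (\ref{cub}). The other two roots are $\frac12(-x\pm\sqrt{8E-3x^2})$, and they are real for $E\geqslant c$. Put
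$$
\vp=x_\ka,\qquad \chi=\frac{3x\vp}{\sqrt{|8E-3x^2|}}=\frac{3x}{\sqrt{8|E^3-c^3|}} .
$$
For $E>c$, $\chi$ is the sum of $|s_\ka|$ over the two negative roots. For $E<c$, it equals $2|\im s_\ka|$ for a non-real root. So in region I
\begin{equation}\label{T12}
\begin{array}{l}
\displaystyle T_1=\int_{E_-}^{E_+}w\vp\,dE,\\[4mm]
\displaystyle T_2=\Bigl|\int_c^{E_+}w\chi\,dE\Bigr|=\int_0^1\frac{3x\,du}{\sqrt{8u(1-u)(E^2+Ec+c^2)(E-E_-)}},
\end{array}
\end{equation}
where $E=c+u(E_+-c)$ in the last integral. These formulas extend $T_1$, $T_2$ and $\rho$ analytically to the connected domain $\{h\in{\bf R},\ \ka>0,\ c>h-1\}$. The proof uses the whole of this domain, including its non-physical part. In it
\begin{equation}\label{D}
T_2=T_1+D,\qquad D=\int_{-\infty}^{E_-}w\chi\,dE>0 .
\end{equation}

By analyticity it is enough to check (\ref{D}) in region I. Cut the upper half-plane along the arc traced by the non-real root of (\ref{cub}) for $E\leqslant E_-$. A branch of $\sqrt\Phi$ there is real, with opposite signs, on the two intervals, and is imaginary on the rest of the real axis. On the cut $ds/\sqrt\Phi=\pm iw\,s_\ka\,dE$. Cauchy's theorem gives $|T_2-T_1|=D$. The sign of $T_2-T_1$ is thus constant, and it is positive because $T_2\to\infty$ as $c\downarrow E_->0$.

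The main step is a recurrence which links the energies $h$ and $-h$. Put $F(h,\ka;r)=T_2-rT_1$.

\begin{lemma}\label{L4}
For $r>1$ and $c(\ka)>h-1$,
\begin{equation}\label{rec}
\frac{\pi}{\ka}F(h,\ka;r)=\int_0^\infty\frac{m(y)\,dy}{\ka^2+y^2}+\int_{\{y>0:\ c(y)<h-1\}}\frac{B(y)\,dy}{\ka^2-y^2},
\end{equation}
where $B>0$, $m(y)<0$ if $c(y)<1-h$, and $m(y)=F(-h,y;r-1)$ if $c(y)>1-h$.
\end{lemma}

\begin{proof}
Fix $E\ne0$ and let $\ka_0=(2|E|/3)^{3/2}$. Solving (\ref{cub}) in hyperbolic functions, we find
$$
\begin{array}{llll}
E>0:&\ka=\ka_0\cosh\theta,&\displaystyle E\vp=\frac{\sinh(\theta/3)}{\sinh\theta},&\displaystyle E\chi=\sqrt3\,\frac{\cosh(\theta/3)}{\sinh\theta};\\[4mm]
E<0:&\ka=\ka_0\sinh\theta,&\displaystyle |E|\vp=\frac{\cosh(\theta/3)}{\cosh\theta},&\displaystyle |E|\chi=\sqrt3\,\frac{\sinh(\theta/3)}{\cosh\theta}.
\end{array}
$$
For $E>0$ and $\ka<\ka_0$ the parameter $\theta$ is imaginary, and $\chi$ is the modulus of the expression shown.

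Letting $\theta$ range over $\re\theta>0$, $|\im\theta|<\pi/2$, we continue $\vp$ and $\chi$ holomorphically to $\re\ka>0$. For $\chi$ with $E>0$ the segment $(0,\ka_0]$ must be removed, and on its upper side the continuation equals $-i\chi(E,\ka)$. Evaluating on the boundary of the half-strip, we find for $y>0$
$$
\begin{array}{l}
2\re\vp(E,iy)=\vp(-E,y)+{\bf 1}_{c(y)<-E}\,\chi(-E,y),\\[1mm]
2\re\chi(E,iy)={\bf 1}_{c(y)>-E}\,\chi(-E,y).
\end{array}
$$
Now apply Cauchy's formula to $\vp/\ka$ and $\chi/\ka$ as functions of $\ka^2$. They are $O(|\ka|^{-5/3})$ at infinity, and their singularities are at worst inverse square roots. We obtain
$$
\frac\pi\ka\,\vp(E,\ka)=\int_0^\infty\frac{\vp(-E,y)+{\bf 1}_{c(y)<-E}\,\chi(-E,y)}{\ka^2+y^2}\,dy
$$
and, for $c(\ka)>E$,
$$
\frac\pi\ka\,\chi(E,\ka)=\int_0^\infty\frac{{\bf 1}_{c(y)>-E}\,\chi(-E,y)}{\ka^2+y^2}\,dy+2\int_0^\infty\frac{{\bf 1}_{c(y)<E}\,\chi(E,y)}{\ka^2-y^2}\,dy .
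$$
Multiply by $w$, and integrate the first formula over $[E_-,E_+]$ and the second over $(-\infty,E_-]$. All integrands are non-negative, so the order of integration may be changed. The weight $w$ is invariant under $(E,h)\mapsto(-E,-h)$.

For $T_1$, the numerator over $\ka^2+y^2$ becomes $T_1(-h,y)$ plus a non-negative term that vanishes when $c(y)>1-h$. For $D$, it becomes $T_2(-h,y)$ when $c(y)>1-h$, and zero otherwise. The remaining term has numerator $B(y)=2\int_{c(y)}^{E_-}w\chi(E,y)\,dE$ for $c(y)<E_-$. Since $F=D-(r-1)T_1$, the lemma follows.
\end{proof}

We also need the logarithmic derivatives of $\vp$ and $\chi$. The quantity $n=-2E/x^2=2\ka/x^3-1$ decreases as $E$ grows. Direct differentiation gives
\begin{equation}\label{slopes}
\begin{array}{l}
\displaystyle \ell_\vp:=-\frac{\ka\vp_\ka}{\vp}=3\ka x\vp^2=\frac{6(1+n)}{(3+n)^2},\qquad \vp_E=-\frac{3-n}{3+n}\,\vp^2,\\[4mm]
\displaystyle \ell_\chi:=-\frac{\ka\chi_\ka}{\chi}=\frac{(1+n)(18+12n-4n^2)}{(3+4n)(3+n)^2}.
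\end{array}
\end{equation}

\begin{lemma}\label{L5}
If $h\leqslant1$, then $\rho_\ka>0$ for all $\ka>0$. If $h>1$, every critical point of $\rho(h,\cdot)$ on $c>h-1$ is a non-degenerate minimum.
\end{lemma}

\begin{proof}
Let first $h\leqslant-1$. Then $n\geqslant0$ in the integrals for $T_1$ and $D$. For $n>0$, (\ref{slopes}) gives $\ell_\chi<\min(\frac23,\ell_\vp)$. This minimum is a non-increasing function of $n\geqslant0$, since $\ell_\vp\geqslant\frac23$ on $[0,3]$ and $\ell_\vp$ decreases for $n>1$. Hence every value of $\ell_\chi$ on $E<E_-$ is smaller than every value of $\ell_\vp$ on $[E_-,E_+]$. Averaging, we get $D_\ka/D>\partial_\ka T_1/T_1$, so $\rho_\ka>0$.

Next let $|h|\leqslant1$. We must show that $F_\ka>0$ at every zero of $F(h,\cdot\,;r)$. We prove this for all $|h|\leqslant1$ and $r\leqslant j$, by induction on the integer $j$. For $r\leqslant1$ there are no zeros, by (\ref{D}). Let $1<r\leqslant j+1$. By the induction hypothesis, $F(-h,\cdot\,;r-1)$ can cross zero only upwards. So the function $m$ of Lemma~\ref{L4} is negative on $(0,y_0)$ and positive on $(y_0,\infty)$, for some $y_0\in[0,\infty]$. The last term of (\ref{rec}) is absent. If $F=0$ at $\ka$, then $0<y_0<\infty$ and
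$$
\frac\pi\ka F_\ka=-2\ka\int_0^\infty\frac{m(y)}{\ka^2+y^2}\Bigl(\frac1{\ka^2+y^2}-\frac1{\ka^2+y_0^2}\Bigr)dy>0 .
$$

Finally let $h>1$, and take a critical point of $\rho$ with value $r$. Now $m=F(-h,\cdot\,;r-1)$ on the whole half-line. By the first case, $m$ is again negative before some $y_0\in[0,\infty]$ and positive after it. With $\zeta=\ka^2$, formula (\ref{rec}) reads
$$
\frac\pi\ka F=\int\frac{d\mu(v)}{\zeta-v}.
$$
The signed measure $\mu$ is supported to the left of $\zeta$. It is positive for $v<-y_0^2$, negative for $-y_0^2<v<0$, and positive for $v>0$. At the critical point
$$
\int\frac{d\mu}{\zeta-v}=\int\frac{d\mu}{(\zeta-v)^2}=0 .
$$
So $\mu$ changes sign twice, and $0<y_0<\infty$. For $q(v)=v(v+y_0^2)$ the same two equalities give
$$
q(\zeta)\int\frac{d\mu}{(\zeta-v)^3}=\int\frac{q(v)\,d\mu}{(\zeta-v)^3}>0 .
$$
Hence $F_{\ka\ka}>0$, that is, $\rho_{\ka\ka}>0$.
\end{proof}

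This proves b) for $h\leqslant1$. For $h>1$ we have $\rho\to\infty$ as $c\downarrow E_-$. So $\rho$ decreases down to its only possible critical point and increases afterwards. This point lies in region I exactly when $\rho_\ka>0$ at $c=E_+$. It remains to find the sign of this derivative.

The ratio $\rho$, regarded as a function of $E_+,E_-,\ka$, is invariant under $(E_\pm,\ka)\mapsto(\lambda^2E_\pm,\lambda^3\ka)$. We may therefore take $\ka=1$, $E_+=c=\frac32$ and $E_-=\frac32e$, where $e=(h-1)/(h+1)\in[0,1)$. At $E=c$ we have $x=2$, $Ex_E/x=\frac13$ and $cx_c/x=\frac16$. Differentiate the last integral in (\ref{T12}), noting that $\partial E/\partial c=1-u$ has mean value $\frac12$. This gives
$$
\frac{c\,\partial_cT_2}{T_2}=\frac13-\frac34-\frac1{4(1-e)},\qquad
\beta(e):=-\frac{\ka\,\partial_\ka T_2}{T_2}=\frac5{18}+\frac1{6(1-e)} .
$$
So $\rho_\ka$ at $c=E_+$ has the sign of
\begin{equation}\label{Theta}
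\Theta(e)=\int_0^1\frac{(\ell_\vp-\beta(e))\,\vp}{\sqrt{u(1-u)}}\,du,\qquad E=\tfrac32\bigl(e+(1-e)u\bigr),\quad\ka=1 .
\end{equation}
Here $-\frac34\leqslant n\leqslant0$. On this segment $\ell_\vp$ increases with $n$ and does not exceed $\frac23$. Hence $\beta\leqslant\frac23$ at a zero of $\Theta$. By (\ref{slopes}), for such a fixed $\beta$,
$$
\partial_E\bigl((\ell_\vp-\beta)\vp\bigr)=\frac{\beta(3-n)-\ell_\vp(6-4n)}{3+n}\,\vp^2
\leqslant-\frac{2(27+9n-33n^2+n^3)}{3(3+n)^3}\,\vp^2 .
$$
The cubic in the numerator increases on $[-\frac34,0]$ and is positive at $-\frac34$. Since $\partial E/\partial e\geqslant0$ and $\beta'>0$, we conclude that $\Theta'<0$ at every zero of $\Theta$.

By Lemma~\ref{L5}, $\Theta(0)>0$. For $h=2$ we have $e=\frac13$ and $E\geqslant\frac12$. Then $x>1.52$, $n<-\frac37$, and $\ell_\vp<\frac{14}{27}<\frac{19}{36}=\beta$. So $\Theta(\frac13)<0$. Thus $\Theta$ changes sign exactly once, at an energy $h_2\in(1,2)$. The assertions about $k_2$ follow, as in the proof of Theorem~1, from the implicit function theorem and from the inequality $\rho_\ka>0$ at $h=1$. Theorem 2 is proved.

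The proof of a) also applies at $k=0$, $h>1$. There $T_1=T_2$, which corresponds to the regular torus of closed trajectories noted in \cite{Kh83}. So this resonant torus is not twistless.

\bigskip

3. By Theorems 1 and 2, a one-parameter family of tori over a region, at fixed energy, contains at most two tori with a given rotation number. It contains at most one unless $1<h<h_1$ in the Kovalevskaya case, or $1<h<h_2$ in the Goryachev--Chaplygin case. The theorems also show that the exceptional tori are no obstacle to KAM theory.

\begin{corollary}
In both problems, every Liouville torus in $M_0$ over the complement of $\Sigma_0$ satisfies the isoenergetic non-degeneracy condition or Kolmogorov's condition. On a twistless torus the Hessian determinant of $H$ in action variables is negative.
\end{corollary}

\begin{proof}
We first check that $\rho_h\ne0$ on a twistless torus. In the Kovalevskaya case $R_t=0$ there, and $bR_b=-aR_a<0$, as in Lemma~\ref{L3}. Hence $\rho_h=hR_b/\sqrt2<0$.

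In the Goryachev--Chaplygin case let $\rho_\pm=\partial\rho/\partial E_\pm$. We have $E_->0$, so $\vp_E<0$ on $[E_-,E_+]$ by (\ref{slopes}). By (\ref{T12}), $T_1$ decreases and $T_2$ increases with $E_-$, whence $\rho_->0$. Homogeneity and $\rho_\ka=0$ give $E_+\rho_++E_-\rho_-=0$. So $\rho_h=\rho_++\rho_-=(1-E_-/E_+)\rho_->0$.

Let $\Omega_1\ne0$ and $\Omega_2$ be the frequencies, and let $S$ be the Hessian form of $H$ in action variables. The vector $v=(\Omega_2,-\Omega_1)$ is tangent to the energy level, and $d(\Omega_2/\Omega_1)=-S(v,\cdot)/\Omega_1^2$. On a twistless torus $S(v,v)=0$, while $S(v,\cdot)\ne0$ by the above. Hence $\det S<0$.
\end{proof}

\renewcommand\refname{BIBLIOGRAPHY}
\end{document}
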